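\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\sN}{\mathsf N}
\newcommand{\sE}{\mathsf E}
\newcommand{\sS}{\mathsf S}
\newcommand{\sW}{\mathsf W}
\newcommand{\D}{\mathcal D}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ {\bf #1}}

\begin{document}
\title[Three-sided prudent walks]{Three-sided prudent walks:\\ a short proof by positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bousquet-M\'elou found the generating function of 3-sided prudent walks on the square lattice. She showed that it has infinitely many poles, and hence is not D-finite. The delicate point is that none of the candidate poles cancels, which she established by analysing an alternating series of infinite products.

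We give a short, self-contained proof of her theorem, including the exact solution, the asymptotic number of walks and the Gaussian law of their width. The analysis of the alternating series is replaced by one inequality between the walks of a fixed width that reach a corner of their box in two different ways. The explicit solution plays no part in the study of the singularities.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Solvable classes of prudent walks}
Since no exact count of self-avoiding walks is in sight, much effort has gone into subclasses that are rich but tractable. One of them consists of the \emph{prudent} walks of the square lattice, in which the half-line prolonging each step misses all earlier vertices. Such a walk ends on the boundary of its bounding rectangle, and Pr\'ea~\cite{prea} sorted prudent walks according to how many sides of this rectangle they may use. With one side, the generating function is rational. With two, it is algebraic, as shown by Duchi~\cite{duchi}. With all four it is, to our knowledge, still unknown, although there are numerical predictions~\cite{dethridge} and the scaling limit has been determined~\cite{pst}.

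The case of three sides is the main result of Bousquet-M\'elou's paper~\cite[Propositions~7 and~8]{mbm}. She derives a linear $q$-difference equation, and iterates it to obtain an explicit series, whose denominators vanish at real points $t_0<t_1<\cdots$. To prove that these points are poles, she writes the series as the quotient of an infinite sum of infinite products by another infinite product, and proves that both converge. She then finds the sign of every summand at each $t_j$, and shows that the summands eventually alternate and decrease in modulus. We know of no other proof.

\subsection{Contents}
We prove both propositions in full, without using any result of~\cite{mbm}. Section~\ref{sec:eq} sets up two functional equations. In Section~\ref{sec:sol} we solve them and study the singularities.

The simplification is the following. The kernel method gives two relations, \eqref{eq:side} and~\eqref{eq:top} below, between two series $G$ and $H$ that count walks ending at a corner. Before eliminating $H$, we read the second relation \emph{one width at a time}. It then says that $G_k\ge zH_k$ for each width $k$, where $z$ is an explicit algebraic series. Together with the first relation, this forces $G$ to blow up at the first zero of its denominator, and the $q$-difference equation carries that pole to all the others. No infinite product, tail estimate or alternating series is needed.

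The classification of walks by their last inflating step, the two kernel substitutions and the resulting $q$-difference equation are due to~\cite{mbm}; we only arrange them more compactly. Producing infinitely many singularities by iterating a functional equation is a known route to non-D-finiteness~\cite{mbm-petkovsek,mishna-rechnitzer,melczer-mishna}, which Schwerdtfeger~\cite{schwerdtfeger} followed for prudent polygons. Our inequality can be viewed as comparing excursions in a strip with excursions in a half-plane. A comparison of these two objects also underlies the probabilistic work of P\'etr\'elis, Sun and Torri~\cite{pst}.

\subsection{Definitions and notation}
Walks start at the origin and take steps $\sN,\sE,\sS,\sW$. The \emph{box} of a walk is its bounding rectangle, and the \emph{width} of the walk is the horizontal length of the box. A prudent walk is \emph{$3$-sided} if, when it is traced continuously, the moving point stays on the top, left or right side of the current box. As in~\cite{mbm}, this excludes $\sE\sS\sW$. The walk is \emph{$2$-sided} if the point stays on the top or right side.

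Let $P(t;u)$ count 3-sided walks by length ($t$) and width ($u$). Let $T(t;u,v)$ count those that end on the top side, with $u$ and $v$ marking the distances from the endpoint to the top right and top left corners. We usually omit the variable $t$.

A series is \emph{D-finite} if it solves a non-trivial linear differential equation with polynomial coefficients. The poles of a meromorphic continuation of such a series are zeroes of the leading coefficient, so they are finite in number.

\section{Functional equations}\label{sec:eq}

A step is \emph{inflating} if it pushes out the top, left or right side of the box. The 3-sided walks are exactly those built from a word $\sS^n$, $n\ge0$, by appending \emph{blocks} according to the following rules, in which runs are straight and may be empty.
\begin{itemize}
\item[--] A walk ending on the top side may receive an $\sN$-block: a step $\sN$, then a horizontal run that passes neither top corner.
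\item[--] A walk ending on the right side may receive an $\sE$-block: a step $\sE$, then a vertical run that does not pass the top right corner. The run may descend arbitrarily far. The rule for $\sW$-blocks is symmetric.
\end{itemize}
Indeed, the first step of a block enters a fresh row or column, so the steps of the block are prudent and stay on the side just pushed. Conversely, consider a non-inflating step that follows a block. It cannot retrace the run. Nor can it be opposite to the first step of the block: since a walk meets every row and column of its box, it would aim at an earlier vertex, unless the run has descended below the previous box, in which case it would travel along the bottom side. Hence it extends the run. Similarly, the only non-inflating step that can follow $\sS^n$ is $\sS$. The factorisation is unique, as the blocks start precisely at the inflating steps.

Let $A(x)\equiv A(t;u,x)$ and $B(x)\equiv B(t;u,x)$ count the walks whose last block is an $\sN$-block and an $\sE$-block respectively. Here $u$ marks the width, and $x$ the distance from the endpoint to the top right corner. Those that end at this corner are counted by
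\[
G(u):=A(t;u,0)=t\,T(t;u,tu)\qquad\text{and}\qquad H(u):=B(t;u,0).
\]
The second expression for $G$ follows by deleting the last block and using the left-right symmetry. Finally, a step followed by an unconstrained perpendicular run has generating function
\[
K(x)=t\sum_{n\in\mathbb Z}t^{|n|}x^n=\frac{t(1-t^2)x}{(x-t)(1-tx)}.
\]

\begin{Lemma}\label{lem:eq}
We have $P(t;u)=\frac1{1-t}+A(1)+2B(1)$, and
\begin{align}
A(x)&=K(x)\big(1+A(x)+H(u)+H(ux)\big)-\frac{t}{x-t}\,G(u)-\frac{tx}{1-tx}\,G(ux),\label{eq:A}\\
B(x)&=uK(x)\Big(\frac1{1-tx}+G(u)+B(x)\Big)-\frac t{x-t}\,H(u).\label{eq:B}
\end{align}
\end{Lemma}

\begin{proof}
The first identity sorts walks by their last block, if any.

A walk that ends on the top side is empty, or ends with an $\sN$-block, or ends at a top corner with an $\sE$- or $\sW$-block. This gives the bracket in~\eqref{eq:A}. Append $\sN$ and an arbitrary horizontal run, keeping the weight $u$ unchanged, and subtract the runs that go too far. Passing the right corner means adding $n\ge1$ steps to a walk counted by $G(u)$, which has weight $G(u)\sum_{n\ge1}(t/x)^n$. Passing the left corner has weight $G(ux)\sum_{n\ge1}(tx)^n$.

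A walk that ends on the right side is a word $\sS^n$, or reaches the top right corner with an $\sN$-block, or ends with an $\sE$-block. This gives the bracket in~\eqref{eq:B}. Append $\sE$ and an arbitrary vertical run. The runs that pass the corner have weight $H(u)\sum_{n\ge1}(t/x)^n$.
\end{proof}

\section{Enumeration and asymptotic properties}\label{sec:sol}

The equation $uK(U)=1$ has one solution that is a power series in $t$:
\begin{equation}\label{eq:U}
U(u)=\frac{1-tu+t^2+t^3u-\sqrt{(1-t^2)(1+t-tu+t^2u)(1-t-tu-t^2u)}}{2t}.
\end{equation}
We set
\[
q=U(1),\qquad Z(u)=\frac{U(u)}t-1,\qquad z=Z(1),\qquad
\varphi(u)=\frac{Z(u)}{1-tU(u)},\qquad \theta=\frac{q(q-t)}{1-tq}.
\]
With $\sigma=t^2/(1-t^2)$, the equation $uK(U)=1$ becomes
\begin{equation}\label{eq:Z}
Z=\frac{tu(1+Z)}{1-\sigma Z}.
\end{equation}
Hence $Z=tu+t^2u^2+O(t^3)$ has non-negative coefficients, and so do $U$, $q$ and $\varphi$.

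\begin{Proposition}[{\bf Exact solution}]\label{prop:sol}
We have
\[
T(t;u,tu)=\sum_{k\ge0}(-1)^k\,
\frac{\prod_{i=1}^{k}\big(\frac t{1-tq}-U(uq^{i})\big)}{\prod_{i=0}^{k}\big(\frac{tq}{q-t}-U(uq^i)\big)}
\,\big(1+\varphi(uq^k)+\varphi(uq^{k+1})\big).
\]
The series $P(t;u)$ is a rational function of $t$, $u$, $U(u)$ and $T(t;u,tu)$, given by~\eqref{eq:side} and~\eqref{eq:P} below. At $u=1$,
\[
P(t;1)=\frac1{1-2t-t^2}\left(2t^2q\,T(t;1,t)+\frac{(1+t)(2-t-t^2q)}{1-tq}\right)-\frac1{1-t}.
\]
\end{Proposition}

\begin{proof}
Once multiplied by $x-t$, the equations of Lemma~\ref{lem:eq} hold in $\mathbb Q[u,x][[t]]$, so we may substitute a power series in $t$ for $x$. Taking $x=U(u)$ in~\eqref{eq:B} removes $B$, and taking $x=q$ in~\eqref{eq:A} removes $A$. What remains is
\begin{align}
H(u)&=Z(u)G(u)+\varphi(u),\label{eq:side}\\
G(u)+\theta\,G(uq)&=z\big(1+H(u)+H(uq)\big).\label{eq:top}
\end{align}
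Eliminating $H$ gives
\begin{equation}\label{eq:q}
\big(1-zZ(u)\big)G(u)=z\big(1+\varphi(u)+\varphi(uq)\big)+\big(zZ(uq)-\theta\big)G(uq).
\end{equation}
The two coefficients are
\[
1-zZ(u)=\frac zt\Big(\frac{tq}{q-t}-U(u)\Big),\qquad
zZ(uq)-\theta=-\frac zt\Big(\frac t{1-tq}-U(uq)\Big).
\]
The first is $1+O(t)$ and the second is $O(t)$. Iterating~\eqref{eq:q} thus converges formally, and gives the stated expression for $G(u)/t$.

Now take $x=1$ in Lemma~\ref{lem:eq}. Since $K(1)=t(1+t)/(1-t)$, solving for $A(1)$ and $B(1)$ gives
\begin{equation}\label{eq:P}
P(t;u)=\frac1{1-t}+\frac{t(1+t)(1+2H(u))-2tG(u)}{1-2t-t^2}
+2\,\frac{tu(1+t)\big(G(u)+\frac1{1-t}\big)-tH(u)}{1-t-tu-t^2u}.
\end{equation}
At $u=1$ this reads
\[
P(t;1)=\frac{2+t+t^2+2t^2\big(G(1)+H(1)\big)}{1-2t-t^2}-\frac1{1-t},
\]
and $G(1)+H(1)=qT(t;1,t)+\varphi(1)$ by~\eqref{eq:side}. The last formula follows.
\end{proof}

\begin{Proposition}[{\bf Singularities and asymptotics}]\label{prop:nature}
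Let $t_c=\sqrt2-1$. The series $P(t;1)$ has a meromorphic continuation to $\D=\{|t|<t_c\}$. Its poles in $(0,t_c)$ are simple, and form an infinite sequence $t_0<t_1<\cdots$ with limit $t_c$. In particular, $P(t;1)$ is not D-finite.

The only singularity of minimal modulus is $t_0=\rho\simeq0.403$, which satisfies $1-2\rho-2\rho^2+2\rho^3=0$ and is also the radius of convergence for $2$-sided walks. The number of $3$-sided walks of length $n$ is asymptotic to $\kappa\rho^{-n}$, with $\kappa>0$.

The width $W_n$ of a uniform $3$-sided walk of length $n$ has mean asymptotic to $\fm n$ and variance asymptotic to $\fs^2n$, where
\[
\fm=\frac{1+\rho}{2(1+3\rho)}\simeq0.318,\qquad
\fs^2=\frac{3(83-106\rho-237\rho^2)}{8(3\rho-1)^2(1+3\rho)^3}\simeq1.417,
\]
and $(W_n-\fm n)/(\fs\sqrt n)$ tends in distribution to a standard Gaussian variable.
\end{Proposition}

\begin{proof}
We work with the relations~\eqref{eq:side}--\eqref{eq:P}, and never with the iterated series.

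\step{The candidate poles.}
Let $t,u>0$ satisfy $tu(1+t)<1-t$. For $u=1$, this means $t<t_c$. As a function of $Z$, the right-hand side of~\eqref{eq:Z} increases on $[0,1/t-1]$, up to the value $u(1+t)<1/t-1$. Iterating it from $0$ shows that the series $Z(u)$ converges and that $U(u)<1$. In particular $|q|<1$ in $\D$, and the series
\[
f_i(t):=zZ(q^i),\qquad i\ge0,
\]
converge in $\D$ and have non-negative coefficients. As $t$ tends to $t_c$, formula~\eqref{eq:U} gives $q\to1$ and $Z(q^i)\to1/t_c-1=\sqrt2$. So $f_i$ increases from $0$ to $2$ on $[0,t_c)$, and $1-f_i$ has exactly one zero $t_i$ there, which is simple. For fixed $t\in(0,t_c)$, the sequence $f_i(t)$ decreases strictly to $0$. Hence $t_i$ increases strictly to $t_c$.

\step{Meromorphic continuation.}
Take any $r\in(0,t_c)$, and choose $R>1$ with $rR(1+r)<1-r$. In the polydisk $\Delta=\{|t|<r,\ |u|<R\}$, the series $Z$, $\varphi$ and $\theta$ are analytic, and $|q|\le q(r)<1$.

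A walk of width $k$ has $k$ horizontal inflating steps. They separate $k+1$ pieces, each made of a vertical run and a sequence of $\sN$-blocks. At $t=r$, the possible pieces have total weight at most $M=\frac{1+r}{1-r}\cdot\frac1{1-K(1)}$, which is finite since $K(1)<1$. So the walks of width $k$ weigh at most $M(2rM)^k$, and $G(u)$ and $H(u)$ converge for $|t|\le r$ and $|u|<1/(2rM)$.

It follows that $G(uq^n)$ is analytic in $\Delta$ for some $n\ge1$. Applying~\eqref{eq:q} $n$ times, we see that
\begin{equation}\label{eq:cont}
G(u)\prod_{i=0}^{n-1}\big(1-zZ(uq^i)\big)\quad\text{is analytic in }\Delta .
\end{equation}
By~\eqref{eq:side} and~\eqref{eq:P}, we have $P(t;u)=\alpha G(u)+\beta$ with $\alpha$ and $\beta$ analytic in $\Delta$, and $\alpha=2tq/(1-2t-t^2)$ at $u=1$. As $r$ is arbitrary, $P(t;1)$ is meromorphic in $\D$, and its poles are zeroes of the functions $1-f_i$. On $(0,t_c)$ it has the same poles as $G(1)$. These lie among the $t_j$, and are simple because the $t_j$ are distinct.

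\step{Every $t_j$ is a pole.}
Write $G(u)=\sum_kG_ku^k$ and $H(u)=\sum_kH_ku^k$. For $0<t<t_c$, the numbers $G_k$ and $H_k$ are finite and non-negative. Moreover $0<\theta<1$, since $1-\theta=(1-q^2)/(1-tq)$. The coefficient of $u^k$ in~\eqref{eq:top} gives $(1+\theta q^k)G_k\ge z(1+q^k)H_k$, and therefore
\begin{equation}\label{eq:key}
G_k\ge zH_k\qquad\text{for all }k\ge0 .
\end{equation}

Fix $j$, and let $0<t<t_j$. For $|u|\le q^j$ and $i\ge0$ we have $|zZ(uq^i)|\le f_j(t)<1$. By~\eqref{eq:cont} and~\eqref{eq:side}, $G$ and $H$ are analytic functions of $u$ on this closed disk, so their Taylor series converge at $u=q^j$. Summing~\eqref{eq:key} and using~\eqref{eq:side} yields
\[
G(q^j)\ge zH(q^j)=f_j\,G(q^j)+z\varphi(q^j),
\qquad\text{that is,}\qquad
G(q^j)\ge\frac{z\varphi(q^j)}{1-f_j}.
\]
This tends to infinity as $t$ increases to $t_j$. Hence the meromorphic function $t\mapsto G(q^j)$ has a pole at $t_j$.

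For $1\le i\le j$, the case $u=q^{i-1}$ of~\eqref{eq:q} is
\[
(1-f_{i-1})\,G(q^{i-1})=z\big(1+\varphi(q^{i-1})+\varphi(q^i)\big)+(f_i-\theta)\,G(q^i).
\]
At $t_j$ we have $f_i\ge1>\theta$. So a pole of $G(q^i)$ at $t_j$ forces a pole of $G(q^{i-1})$. Descending from $i=j$ to $i=1$, we find that $t_j$ is a pole of $G(1)$, and thus of $P(t;1)$. This series is therefore not D-finite.

\step{The dominant pole.}
Let $\rho=t_0$. Since $f_0=z^2$, we have $z(\rho)=1$. Then~\eqref{eq:Z} gives $\sigma=1-2\rho$, which is the announced cubic equation. Let $|t|\le\rho$. For $i\ge1$ we have $|f_i(t)|\le f_i(\rho)<1$. Also $|z(t)|<1$ unless $t=\rho$, because $z=t+t^2+\cdots$ has non-negative coefficients. So the simple pole $\rho$ is the only singularity in this disk, and the estimate $\kappa\rho^{-n}$ follows.

For 2-sided walks, only the top and right sides count as being inflated, and $\sN$-blocks are the mirror images of $\sE$-blocks. The derivation of~\eqref{eq:B} and~\eqref{eq:side} applies unchanged at $u=1$, and now $G=H$ by symmetry. So a subclass of the 2-sided walks is counted by $\varphi(1)/(1-z)$, which has a pole at $\rho$. As 2-sided walks are 3-sided, their radius of convergence is exactly $\rho$.

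\step{The width.}
We use the meromorphic schema~\cite[Thm.~IX.9]{fs}, which states the following. Let a bivariate generating function with non-negative coefficients equal $N(t,u)/C(t,u)$, where $N$ and $C$ are analytic for $|t|\le r'$ and $u$ near $1$. Assume that $C(t,1)$ has a single zero $\rho\in(0,r')$ in this disk, and that $N$, $\partial_tC$ and $\partial_uC$ are non-zero at $(\rho,1)$. On the curve $C=0$ near this point, put $\xi=\log t$ and $\eta=\log u$, and let
\[
\fm=-\frac{d\xi}{d\eta}\Big|_{\eta=0},\qquad \fs^2=-\frac{d^2\xi}{d\eta^2}\Big|_{\eta=0}.
\]
If $\fs^2\ne0$, the parameter marked by $u$ is asymptotically Gaussian, with mean $\fm n+O(1)$ and variance $\fs^2n+O(1)$.

Take $r'$ slightly larger than $\rho$, and $C=1-zZ(u)$. By the previous step and continuity, the factors with $i\ge1$ in~\eqref{eq:cont} do not vanish for $|t|\le r'$ and $u$ near $1$. Hence $N:=CP$ is analytic there, and $N(\rho,1)\neq0$ because $\rho$ is a pole. Both partial derivatives of $C$ are negative at $(\rho,1)$.

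It remains to compute $\fm$ and $\fs^2$. We parametrise the curve by $\lambda=\log z$. On the curve, $Z(1)=e^\lambda$ and $Z(u)=e^{-\lambda}$, so~\eqref{eq:Z} gives
\[
t-t^3+e^\lambda t^2=\frac{e^\lambda}{1+e^\lambda},\qquad
\eta=-\lambda+\log\frac{1-\sigma e^{-\lambda}}{1-\sigma e^{\lambda}}.
\]
Differentiate twice at $\lambda=0$, where $t=\rho$ and $\sigma=1-2\rho$:
\[
t'=\frac{1-4\rho^2}{4(1-\rho)(1+3\rho)},\quad
t''=\frac{2(3\rho-1)t'^2-4\rho t'-\rho^2}{(1-\rho)(1+3\rho)},\quad
\eta'=\frac{1-3\rho}\rho,\quad
\eta''=\frac{2t'}{\rho(1-\rho^2)^2}.
\]
The chain rule gives
\[
\fm=\frac{t'}{3\rho-1},\qquad \fs^2=\fm^2-\frac{\rho t''+\fm\rho^2\eta''}{(3\rho-1)^2}.
\]
Reducing with $\rho^3=\rho^2+\rho-\frac12$ yields the stated values. In particular $\fs^2\neq0$.
\end{proof}

\noindent{\bf Remark.} In~\cite{mbm} the variance constant is written
\[
\frac{3\rho(1+\rho)(385-494\rho-1148\rho^2)}{16(\rho^2+\rho-1)(3\rho-1)^3(1+3\rho)^3}.
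\]
This is the same number, since $\rho(1+\rho)(385-494\rho-1148\rho^2)$ and $2(83-106\rho-237\rho^2)(\rho^2+\rho-1)(3\rho-1)$ both reduce to $1395-1831\rho-4047\rho^2$.

\section{Final comments and questions}

Inequality~\eqref{eq:key} is only available for positive $t$. The present argument therefore does not decide which non-real zeroes of the functions $1-f_i$ are poles, a question also left open in~\cite{mbm}. That paper solves a second model, on the triangular lattice, whose poles are almost all non-real. We have not treated it here.

Our proof of non-cancellation uses the relations between corner series, but not their explicit solution. It would be interesting to know whether a comparison such as~\eqref{eq:key} can locate singularities for general prudent walks, where no solution is available.

\end{document}
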